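\documentclass[conference,compsoc]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{array}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\et}{\textit{et al.}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Ancestral Colorings of Perfect Binary Trees:\\
A Short Proof via Sorting up to a Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \textit{ancestral coloring} of a rooted tree never gives a node the color
of one of its ancestors. Such colorings underlie TreePIR (Dau \et), a scheme
for retrieving Merkle proofs privately without replicating any tree node. The
main theorem behind that scheme says that the non-root nodes of the perfect
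binary tree of height $h$ have an ancestral coloring with class sizes
$c_1,\ldots,c_h$ exactly when this sequence is majorized by
$2,4,\ldots,2^h$. Its original proof splits the sequence between the two
subtrees and then follows the entries of each half through a sort, which takes
four lemmas and a long case analysis.
In this work, we prove the theorem in full in about one page, using no outside
result. The new ingredient is a one-paragraph lemma: since the layer sizes
double, the majorization inequalities can be checked on a sequence that is
sorted only \textit{up to a factor of two}. The proof is constructive. It
colors the tree in $\cO(2^h)$ operations and locates the nodes of a
root-to-leaf path within their color classes in $\cO(h^2)$ operations.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \textit{Merkle tree}~\cite{Merkle} commits to a list of items by hashing
them in pairs, layer after layer, until a single root hash remains. To certify
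one item, it is enough to supply one hash from each layer below the root.
These hashes form the item's \textit{Merkle proof}. If every node stores the
hash of its sibling instead of its own, then the Merkle proofs are exactly the
root-to-leaf paths with the root left out.

\subsection{The Problem of Interest}

Suppose that the $N=2^{h+1}-2$ non-root nodes of a perfect binary tree of
height $h$ must be divided into $h$ classes, with each root-to-leaf path
meeting each class once. Which class sizes are possible? The layers of the
tree give the sizes $2,4,\ldots,2^h$. Dau \et~\cite[Thm.~2]{TreePIR} showed
that the possible sizes are precisely those that are at least as evenly spread
as these: they sum to $N$, and any $k$ of them sum to at least
$2+4+\cdots+2^k$. We seek a simple proof of this
\textit{Ancestral-Coloring Theorem}.

\subsection{Applications}

\textbf{Private retrieval of Merkle proofs.} A client that asks a server for
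a Merkle proof normally discloses which item it is checking. This is a known
concern in Certificate Transparency~\cite{LG,KOR}. TreePIR~\cite{TreePIR}
stores each class as a sub-database and has the client send one Private
Information Retrieval (PIR) query to each. The theorem allows all
sub-databases to have size about $N/h$, for a total storage of $N$. The usual
probabilistic batch code~\cite{ACLS} stores $3N$ nodes. Unequal class sizes
serve machines of unequal capacities.

\subsection{The Existing Proof}

The proof in~\cite{TreePIR}, the only one we know of, is an induction. It
colors the two children of the root and splits the remaining color sizes into
two sequences, one per subtree. The partial sums of these sequences are large
enough \textit{in the order in which the entries are produced}. The induction,
however, needs the sums of the \textit{smallest} entries to be large enough.
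To close this gap, that proof groups equal entries into runs, proves the
inequalities at the ends of the runs, and interpolates inside each run. Two
entries on each side do not belong to any run. Their possible positions after
sorting lead to four cases with three sub-cases each.

\subsection{Our Proposal}

We keep the split and show that the positions of the entries after sorting are
never needed. Take a smallest set of entries whose sum is too small, say with
$k$ elements. Its last entry is below $2^k$. If no earlier entry is more than
about twice as large, then all earlier entries are below $2^{k+1}$, the size
of the next layer. Adding them to the set cannot repair the deficit, so some
partial sum in the \textit{original} order is already too small. The split
supplies this factor of two for free, because from the fourth color on it just
halves a sorted sequence.

\subsection{Contributions}

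This paper contributes the following.
\begin{itemize}
\item We give a self-contained proof of both directions of the
Ancestral-Coloring Theorem, for all heights and all color sequences
(Theorem~\ref{thm:main}).
\item We replace the four technical lemmas of~\cite{TreePIR} with a short
\textit{Sorting Lemma} (Lemma~\ref{lem:sort}) and a direct check of its
hypotheses. One check covers both subtrees and both cases of the split.
\item We recover the algorithmic guarantees used by TreePIR, with bounds
$\cO(2^h)$ for coloring and $\cO(h^2)$ for indexing. The bounds stated
in~\cite{TreePIR} are $\cO(2^h\log h)$ and $\cO(h^3)$.
\end{itemize}

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:related}
relates our argument to earlier work. Section~\ref{sec:proof} contains the
proof, followed by the algorithmic bounds. Section~\ref{sec:conclusion}
concludes.

\section{Preliminaries}
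\label{sec:prelim}

We write $[m]=\{1,\ldots,m\}$, and $T(h)$ for the perfect binary tree of
height $h$. The root is never colored. The number of nodes in the first $k$
layers below the root is
\[
f(k)\triangleq 2+4+\cdots+2^k=2^{k+1}-2,
\]
with $f(0)=0$. For $k\geq1$ we have
\[
f(k)=f(k-1)+2^k=2f(k-1)+2 .
\]

\begin{definition}[Ancestral coloring]
Let $\vec c=[c_1,\ldots,c_h]$ be a sequence of non-negative integers. An
\textit{ancestral $\vec c$-coloring} of $T(h)$ assigns a color from $[h]$ to
each non-root node, so that Color $i$ is used exactly $c_i$ times and no node
shares its color with an ancestor. It is \textit{balanced} if any two of the
$c_i$ differ by at most one.
\end{definition}

\begin{definition}[Feasible sequence]
\label{def:feasible}
A sequence of $h$ integers, listed in any order, is \textit{$h$-feasible} if
\begin{itemize}
\item (C1) for each $k\in[h]$, any $k$ entries sum to at least $f(k)$, and
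\item (C2) all $h$ entries sum to exactly $f(h)$.
\end{itemize}
\end{definition}

Condition (C1) holds if and only if it holds for the $k$ smallest entries, for
each $k$. Definition~\ref{def:feasible} therefore agrees with
\cite[Def.~6]{TreePIR}, which is phrased for sorted sequences. It says that
the sequence is majorized by $[2,4,\ldots,2^h]$.

\section{Related Works and Comparisons}
\label{sec:related}

\textbf{The Color-Splitting Algorithm} of Dau \et~\cite{TreePIR} is the
closest work. The theorem, the divide-and-conquer scheme, the split, and the
idea of indexing along a single path are all due to them. Our formulas
\eqref{eq:first} and~\eqref{eq:rest} are a closed form of their split, up to
the choice of which side receives an odd unit. What is new here is the reason
why the split works. Table~\ref{table:compare} compares the two arguments.

\begin{table}[htb!]
\centering
\caption{The steps of the original proof and their counterparts here.}
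\label{table:compare}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{1.8cm}|p{3.1cm}|p{2.2cm}}
\hline
\textbf{Step} & \textbf{Dau \et~\cite{TreePIR}} & \textbf{This work}\\
\hline
Effect of sorting & Lemma~4 (App.~D): interpolation in a run, two parity cases
 & Lemma~\ref{lem:sort}: one minimal counterexample\\
\hline
Split, $c_1=2$ & Lemma~5 (App.~E) & Lemma~\ref{lem:split}\\
\hline
Split, $c_1>2$ & Lemmas~6 and~7 (App.~F): four cases, three sub-cases each
 & Lemma~\ref{lem:split}, by the same check\\
\hline
Necessity & Counting root-to-leaf paths & Part of the induction\\
\hline
\end{tabular}
\end{table}

\textbf{Majorization and colorings.} The class sizes of the proper edge
colorings of a graph are closed downward under majorization~\cite{FF}.
Stanley~\cite{Stanley} calls a graph \textit{nice} if its vertex colorings
have this property, and claw-free graphs are nice. As noted
in~\cite{TreePIR}, that fact does not apply here, because the
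ancestor-descendant graph of $T(h)$ contains claws for $h\geq3$. Nor does a
recursive structure guarantee niceness. Karpelevitch~\cite{Karpelevitch}
recently showed that a recursively defined family of graphs from group testing
is nice through five levels of the recursion and at no later level.

\textbf{Standard devices.} Stating majorization by inequalities over all
subsets goes back to Rado~\cite{Rado}, and rounding a sequence through its
partial sums is folklore (see, e.g.,~\cite{Knuth}). Checking a family of
inequalities only where a sorted sequence changes value is familiar from the
Erd\H{o}s--Gallai conditions~\cite{TV}, and is the approach
of~\cite[Lem.~4]{TreePIR}. Our Sorting Lemma is in a similar spirit, but it
uses the doubling of the layers to tolerate a much larger disorder. None of
the results cited in this section is used in our proofs.

\section{A Short Proof of the Ancestral-Coloring Theorem}
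\label{sec:proof}

\subsection{Splitting the Colors}
\label{subsec:split}

\textbf{A high-level description.} Let $A$ and $B$ be the left and right
children of the root. If the rarest color has size two, both receive it.
Otherwise they receive the two rarest colors, and what is left of each of
these colors must go below the other child. In either case, the remaining
colors are then shared out in order, keeping the two running totals as close
as possible.

Formally, let $h\geq2$, let $c_1\leq\cdots\leq c_h$ be $h$-feasible, and put
$s_j=c_1+\cdots+c_j$. Note that $c_1\geq2$ by (C1). The \textit{split} of
$\vec c$ is the pair $\vec a=[a_2,\ldots,a_h]$, $\vec b=[b_2,\ldots,b_h]$
defined by
\begin{equation}
\label{eq:first}
(a_2,b_2)=
\begin{cases}
\big(\lceil c_2/2\rceil,\ \lfloor c_2/2\rfloor\big), & \text{if } c_1=2,\\
(c_2-1,\ c_1-1), & \text{if } c_1>2,
\end{cases}
\end{equation}
and, for $3\leq j\leq h$, by
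\begin{equation}
\label{eq:rest}
\sum_{i=2}^j a_i=\Big\lceil \frac{s_j}{2}\Big\rceil-1,\qquad
\sum_{i=2}^j b_i=\Big\lfloor \frac{s_j}{2}\Big\rfloor-1 .
\end{equation}
Thus $\sum_{i=2}^j(a_i+b_i)=s_j-2$ for every $j\geq2$, and hence
\begin{equation}
\label{eq:add}
a_j+b_j=c_j\qquad(3\leq j\leq h).
\end{equation}

\begin{example}
For $\vec c=[12,12,12,13,13]$, the sums $s_j$ are $12,24,36,49,62$. The split
is $\vec a=[11,6,7,6]$ and $\vec b=[11,6,6,7]$. Neither sequence is sorted,
but no entry is more than twice as large as a later one.
\end{example}

\begin{lemma}[Splitting Lemma]
\label{lem:split}
The sequences $\vec a$ and $\vec b$ are both $(h-1)$-feasible.
\end{lemma}

We prove Lemma~\ref{lem:split} in Section~\ref{subsec:correct}. It justifies
the recursive calls in Algorithm~\ref{algo:color}, and the theorem follows.

\begin{algorithm}[htb!]
\caption{\textbf{Color}$(R,h,\vec c)$}
\label{algo:color}
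\begin{algorithmic}[1]
\STATE \textbf{Input}: a node $R$ of height $h$ with children $A$ and $B$,
and an $h$-feasible $\vec c$ whose entries are labeled by colors;
\STATE Sort $\vec c$, breaking ties by a fixed rule, and refer to the label
of $c_j$ as Color $j$;
\STATE Give Color 1 to $A$;
\STATE Give Color 1 to $B$ if $c_1=2$, and Color 2 otherwise;
\IF{$h\geq2$}
\STATE Compute $\vec a$ and $\vec b$ from \eqref{eq:first}
and~\eqref{eq:rest};
\STATE Label $a_j$ and $b_j$ with Color $j$, except that $b_2$ is labeled
with Color 1 if $c_1>2$;
\STATE \textbf{Color}$(A,h-1,\vec a)$; \ \textbf{Color}$(B,h-1,\vec b)$;
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Ancestral-Coloring Theorem~\cite{TreePIR}]
\label{thm:main}
Let $h\geq1$, and let $\vec c$ be a sequence of $h$ non-negative integers.
Then $T(h)$ has an ancestral $\vec c$-coloring if and only if $\vec c$ is
$h$-feasible. In that case, Algorithm~\ref{algo:color} finds one.
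\end{theorem}
\begin{proof}
We use induction on $h$. For $h=1$, both conditions say that $\vec c=[2]$, and
the algorithm gives Color 1 to both leaves. Let $h\geq2$.

\textit{Sufficiency.} Let $\vec c$ be $h$-feasible. By Lemma~\ref{lem:split}
and induction, the two recursive calls produce an ancestral $\vec a$-coloring
below $A$ and an ancestral $\vec b$-coloring below $B$. The color of $A$ is
not a label in $\vec a$, and that of $B$ is not a label in $\vec b$, so the
whole coloring is ancestral. Each Color $j\geq3$ is used $c_j$ times
by~\eqref{eq:add}. If $c_1=2$, Colors 1 and 2 are used $2$ and $a_2+b_2=c_2$
times. Otherwise they are used $1+b_2=c_1$ and $1+a_2=c_2$ times.

\textit{Necessity.} Take an ancestral $\vec c$-coloring. Counting all nodes
gives (C2). For (C1), fix a set $S$ of $k\geq1$ colors, and count the nodes
with a color in $S$ among $A$ and its descendants. The descendants are colored
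ancestrally with the $h-1$ colors other than that of $A$. By induction, the
count is at least $1+f(k-1)$ if the color of $A$ is in $S$, and at least
$f(k)\geq 1+f(k-1)$ if it is not. The same holds for $B$, so the total is at
least $2+2f(k-1)=f(k)$.
\end{proof}

\subsection{Correctness of the Split}
\label{subsec:correct}

Large partial sums do not by themselves imply (C1). For instance, $[10,2,2]$
has partial sums $10,12,14$, which are at least $2,6,14$, and yet $2+2<f(2)$.
They do imply (C1) if the sequence is sorted up to a factor of two.

\begin{lemma}[Sorting Lemma]
\label{lem:sort}
Let $x_1,\ldots,x_m$ be integers such that
\begin{itemize}
\item (P1) $x_j\geq2$ for all $j\in[m]$,
\item (P2) $x_1+\cdots+x_j\geq f(j)$ for all $j\in[m]$, and
\item (P3) $x_i\leq 2x_j+1$ whenever $i<j$ and $j\geq3$.
\end{itemize}
Then, for each $k\in[m]$, any $k$ of them sum to at least $f(k)$.
\end{lemma}
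\begin{proof}
If not, choose $S\subseteq[m]$ of the smallest size $k$ with
$\sum_{i\in S}x_i<f(k)$, and let $j=\max S$. We have $k\geq2$ by (P1) and
$S\neq[j]$ by (P2), so $j\geq3$. By minimality, the entries indexed by
$S\setminus\{j\}$ sum to at least $f(k-1)$, so $x_j\leq 2^k-1$. Then (P3)
gives $x_i<2^{k+1}$ for all $i<j$. Adding the $j-k$ entries indexed by
$[j]\setminus S$, we get
\[
x_1+\cdots+x_j<f(k)+(j-k)2^{k+1}\leq f(j),
\]
which contradicts (P2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
By (C1), $c_1+c_2\geq6$. Also $3c_j\geq s_3\geq14$ for $3\leq j\leq h$, so
these $c_j$ are at least $5$. In both cases of~\eqref{eq:first},
\begin{equation}
\label{eq:range}
2\leq b_2\leq a_2<c_2\quad\text{and}\quad a_2+b_2=s_2-2 ,
\end{equation}
and the cases play no further role. We check (P1)--(P3) for $\vec a$ and
$\vec b$. Since their indices start at $2$, (P3) concerns $a_j$ and $b_j$ with
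$j\geq4$.

(P1) The first entries are covered by~\eqref{eq:range}. If $h\geq3$, then
substituting $s_3=a_2+b_2+2+c_3$ into~\eqref{eq:rest} gives
\begin{align*}
a_3&=\Big\lceil\frac{(c_3-a_2)+b_2}{2}\Big\rceil
 \geq\Big\lceil\frac{1+2}{2}\Big\rceil=2,\\
b_3&=\Big\lfloor\frac{c_3+(a_2-b_2)}{2}\Big\rfloor
 \geq\Big\lfloor\frac{5+0}{2}\Big\rfloor=2 .
\end{align*}
For $j\geq4$, subtracting consecutive instances of~\eqref{eq:rest} shows that
$a_j$ and $b_j$ are $c_j/2$ rounded up or down. Hence both are at least
$\lfloor c_j/2\rfloor\geq2$.

(P2) The first partial sums are at least $2=f(1)$. For $j\geq3$, the two sums
in~\eqref{eq:rest} have $j-1$ terms each, and are at least $f(j)/2-1=f(j-1)$
because $s_j\geq f(j)$.

(P3) By~\eqref{eq:add}, \eqref{eq:range} and (P1), we have $a_i\leq c_i$ for
all $i\geq2$. So for $2\leq i<j$ and $j\geq4$,
\[
a_i\leq c_i\leq c_j\leq 2a_j+1,
\]
and likewise for $\vec b$.

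By Lemma~\ref{lem:sort}, both sequences satisfy (C1). In particular, each has
total at least $f(h-1)$. The two totals add up to $s_h-2=2f(h-1)$, so both
sequences satisfy (C2).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The Sorting Lemma also
settles the balanced case.

\begin{corollary}
\label{cor:balanced}
For each $h\geq1$, the tree $T(h)$ has a balanced ancestral coloring.
\end{corollary}
\begin{proof}
Write $f(h)$ as a sum of $h$ integers that differ by at most one, listed in
non-increasing order. Then (P3) is clear. The ratio $f(j)/j$ is the average of
$2,4,\ldots,2^j$, so it increases with $j$. Hence every entry is at least
$\lfloor f(h)/h\rfloor\geq2$, and the first $j$ entries have average at least
$f(h)/h\geq f(j)/j$. This gives (P1) and (P2). Now apply
Lemma~\ref{lem:sort} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The same proof certifies the procedure \textbf{FeasibleSplit}
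of~\cite{TreePIR} as written there. For $j\geq3$, its two partial sums are
those in~\eqref{eq:rest}, possibly exchanged. If $c_1>2$, its entries
$a_2,b_2,a_3,b_3$ equal ours. All its other entries, and all its entries when
$c_1=2$, are $c_j/2$ rounded up or down. So (P1)--(P3) hold for the same
reasons.
\end{remark}

\subsection{Coloring and Indexing Times}
\label{subsec:time}

To query a sub-database, the client needs the \textit{sub-index} of the node
it wants, that is, the rank of the node in its color class. No member of a
class is an ancestor of another, so, following~\cite{TreePIR}, we rank them
from left to right. We count operations on integers of $\cO(h)$ bits.

\begin{theorem}
\label{thm:time}
Algorithm~\ref{algo:color} colors $T(h)$ in $\cO(2^h)$ operations. Given only
$\vec c$ and a leaf, the colors and sub-indices of all non-root nodes on the
path to that leaf can be found in $\cO(h^2)$ operations.
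\end{theorem}
\begin{proof}
The initial sort costs $\cO(h\log h)$. At a node of height $d$, the split
costs $\cO(d)$, and so does sorting its output. Indeed, the entries $a_j$ with
$j\geq4$ form two non-decreasing subsequences, those equal to
$\lfloor c_j/2\rfloor$ and the others. We merge these and insert $a_2$ and
$a_3$, and do the same for $\vec b$. There are $2^{h-d}$ nodes of height $d$,
and $\sum_{d=1}^h d\,2^{h-d}<2^{h+1}$. This proves the first bound.

For the second, run the algorithm along the given path only, with one counter
per color, initially zero. Whenever the path moves to a right child $B$,
increase the counter for the color of its sibling $A$ by one. If $A$ is not a
leaf, also add each entry of $\vec a$ to the counter of its label. A node lies
to the left of a path node $v$ exactly when it belongs to the subtree rooted at
a left sibling of $v$ or of an ancestor of $v$. So on arrival at $v$, the
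counters record how many nodes of each color lie to its left. The sub-index of
$v$ is one more than the counter for its color. Each of the $h$ steps costs
$\cO(h)$.
\end{proof}

\begin{remark}
The linear coloring time comes from a sharper count and not from a better
algorithm. Since $\sum_{d\geq1}2^{-d}d\log d$ converges, the original
Color-Splitting Algorithm also takes $\cO(2^h)$ operations.
\end{remark}

Corollary~\ref{cor:balanced} and Theorem~\ref{thm:time} provide all that the
TreePIR protocol~\cite[Thm.~1]{TreePIR} requires of the coloring. There are
$h$ sub-databases of size $\lfloor N/h\rfloor$ or $\lceil N/h\rceil$, and each
node is stored once. The $h$ nodes of a Merkle proof have distinct colors, so
the client sends one independent PIR query per sub-database, in the fixed
order of the colors. Privacy then reduces to that of the underlying PIR scheme
by changing one query at a time.

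\section{Conclusions}
\label{sec:conclusion}

We have given a short and elementary proof of the Ancestral-Coloring Theorem.
The difficulty in the original argument was to control the two halves of a
color sequence after sorting. It disappears once we observe that halving
disturbs the order by about a factor of two, which is just what the doubling
of the layers can absorb. The problems on $q$-ary, sparse and growing trees
raised in~\cite{TreePIR} are not settled here. For those trees, a natural first
step is to look for a split whose disorder is bounded by the growth rate of the
layers.

\end{document}
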